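# Walsh moments of direct sums of threshold functions on affine subspaces

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

A *flat* is a nonempty affine subspace of $\mathbb F_2^n$. For a real function $F$ on a flat, let $\hat F$ be its normalized Walsh transform. Write $[F]_q=\|\hat F\|_{\ell^q}$ and $M_q(F)=[F]_q^q$. Throughout, $q$ is an even integer at least $4$, or $q=\infty$. Put
$$\Lambda_q(F,t)=\max_{\operatorname{codim}A\le t}[F|_A]_q .$$
For $F=(-1)^f$ and odd $k\ge3$, the $t$-restriction nonhomomorphicity and normalized nonlinearity of $f$ are
$$P_{k,t}(f)=\tfrac12\bigl(1-\Lambda_{k+1}(F,t)^{k+1}\bigr),\qquad \operatorname{Rnnl}_t(f)=\tfrac12\bigl(1-\Lambda_\infty(F,t)\bigr).$$
For $1\le d\le n$, the threshold function $T_{d,n}$ is the indicator of the vectors of weight at least $d$. The monomial of degree $n$ is $T_{n,n}$.

**Previous results.** Carlet and Méaux [3] determined the main cryptographic parameters of threshold functions and of direct sums of monomials. For general affine restrictions, the best results I know are due to Feukoua, Sălăgean and Stănică.

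- For direct sums of monomials, they determined $\operatorname{Rnnl}_t$ [2] and $P_{k,t}$ [1]. The latter is the main theorem of [1].
- For a single threshold function they treated $t=1$. They determined $\operatorname{Rnnl}_1$ and the limit of $(1-2P_{k,1})^{1/(k+1)}$ as $k\to\infty$, but not $P_{k,1}$ itself [1].

Iyer and Whitmeyer [6] study the opposite problem of making the nontrivial coefficients small by restriction, including for majority.

**New results.** We prove one formula that contains both results above and covers direct sums of arbitrary threshold functions, in every codimension.

Identify $\mathbb F_2^p$ with $\{\pm1\}^p$ and write $S(y)=\sum_i y_i$. For $0\le s\le R$, define
$$G_{R,s}(y)=\operatorname{sgn}(s+S(y)),\qquad y\in\{\pm1\}^p,\quad p=2R+1-s.$$
For $s>R$ let $G_{R,s}=1$. Put $\lambda_q(R,s)=[G_{R,s}]_q$. For $1\le s\le R$, Section 2 gives
$$\lambda_\infty(R,s)=1-2^{1-p}\sum_{j>R}\binom pj,\qquad
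\lambda_q(R,s)^q=\lambda_\infty(R,s)^q+\sum_{j=1}^p\binom pj\Bigl(2^{1-p}K_R^{(p-1)}(j-1)\Bigr)^q,$$
where $K$ denotes the binary Krawtchouk polynomial.

The *parameters* of $T_{d,n}$ are
$$R=\max(d-1,n-d),\qquad s=\max(1,|2d-n-1|).$$
Call $T_{d,n}$ *simple* if $s\ge R$. Every monomial is simple.

**Theorem 1.** Let $f=f_1+\dots+f_m$ be a direct sum of threshold functions with parameters $(R_i,s_i)$. For every $t\ge0$,
$$\Lambda_q\bigl((-1)^f,t\bigr)=\max_{\substack{t_i\ge0\\ t_1+\dots+t_m\le t}}\ \prod_{i=1}^m\lambda_q(R_i,s_i+t_i)\tag{1}$$
in each of the following cases:

- **(a)** $q=\infty$;
- **(b)** $q\ge4$ is even and at most one summand is not simple;
- **(c)** $q\ge4$ is even and $q\ge8+5\log_2R_i$ for every non-simple summand.

If all summands are monomials, (1) deletes the $t$ smallest factors, and (b) becomes the main theorem of [1]. Part (b) also gives, for **every** threshold function, every odd $k\ge3$ and every $t$,
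$$P_{k,t}(T_{d,n})=\tfrac12\bigl(1-\lambda_{k+1}(R,s+t)^{k+1}\bigr).$$
Part (a) determines $\operatorname{Rnnl}_t$ for **every** direct sum of threshold functions. The condition in (c) is independent of $m$ and $t$. I do not prove (1) for smaller $q$ when two or more summands are non-simple.

Section 3 finds the extremal restrictions of majority. Section 4 reduces any direct sum to a question about two copies of each summand, and Section 5 answers that question for majority.

## 2. Preliminaries

Two functions are *equivalent* if they differ by an affine change of variables and multiplication by a signed character. Equivalence preserves $[\cdot]_q$. We use three standard facts.

**(F1)** We have $[F\otimes K]_q=[F]_q[K]_q$. If $F$ is $\pm1$-valued, Parseval gives $M_q(F)\le[F]_\infty^{q-2}\le1$.

**(F2)** We have $\sum_u\prod_{j=1}^q\hat F_j(u)=\mathbb E\prod_jF_j(x^j)$, averaged over tuples with $x^1+\dots+x^q=0$ in $\mathbb F_2^n$. Hence this sum is nonnegative for nonnegative functions, and $M_q(F)\le M_q(|F|)$.

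**(F3)** The coefficients of a restriction of codimension $t$ are signed sums of $\hat F$ over the cosets of a $t$-dimensional space. On two parallel hyperplanes they are $\hat F(u)\pm\hat F(u+\xi)$. As in [1], this has two consequences:

- Some hyperplane restriction has a coefficient whose magnitude is the sum of the two largest $|\hat F(u)|$.
- If the domain is partitioned into parallel flats $A$, then $[F]_q\le\max_A[F|_A]_q$. To see this, iterate $2(a^q+b^q)\le(a+b)^q+(a-b)^q$.

Fix $R\ge1$. Put $N=2R+1$, $G_s=G_{R,s}$, $\mathrm{Maj}=G_0$ and $\mu_s=\mathbb EG_s$. For $1\le s\le R+1$, consider the *diagonal flat* $x_1=\dots=x_s$. If $x_0$ is the common value and $y$ lists the other coordinates, then on this flat
$$\mathrm{Maj}=x_0\,G_s(x_0y).\tag{2}$$

Let $0\le s\le R$ and $p=N-s$. A coordinate is pivotal for $G_s$ exactly when $R$ of the other $p-1$ coordinates equal $-1$. Thus, for $i\in u\subseteq\{1,\dots,p\}$,
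$$\hat G_s(u)=L_s\,\mathbb E\bigl[\chi_{u\setminus\{i\}}\mid i\text{ is pivotal}\bigr],\qquad L_s=2^{s-2R}\binom{2R-s}{R}.\tag{3}$$
Fixing one variable of $G_s$ to $+1$ gives $G_{s+1}$. We have
$$\mu_0=0,\qquad \mu_{s+1}=\mu_s+L_s,\qquad \frac{L_{s+1}}{L_s}=\frac{2R-2s}{2R-s}.$$
It follows that $(\mu_s)_{s\ge0}$ is concave, that $\mu_s\ge sL_s$, and that $\lambda_\infty(R,s)=\mu_s$ for $s\ge1$. We also have
$$4RL_0^2\ge1,\qquad (2R-1)L_0^2\ge\tfrac12\quad\text{if }R\ge4.\tag{4}$$
Indeed, both left sides increase with $R$, and the inequalities hold at $R=1$ and $R=4$ respectively.

**Lemma 2.** Let $R\ge2$, $1\le s\le R$, and $\rho=sL_s/(2R-s)$.

1. The coefficients of $G_s$ at levels $|u|=1,2,p-1,p$ are $L_s$, $-\rho$, $-(-1)^R\rho$, $(-1)^RL_s$ respectively.
2. If $2\le|u|\le p-1$, then $|\hat G_s(u)|\le\rho$.
3. If $s\ge4$, then $\rho\le2\mu_s^3/s^2$.

*Proof.* Part 1 is immediate from (3).

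Part 2 is a known Krawtchouk inequality (see [5]), and we include a proof. Put $M=p-1$ and $r=R-s$, so that $M-2r=s$. Let $\kappa(r,j)=\mathbb E(-1)^{|X\cap Y|}$, where $X,Y$ are independent uniform subsets of $\{1,\dots,M\}$ of sizes $r,j$. By (3) and complementation, it suffices to show $|\kappa(r,j)|\le s/M$ for $1\le j\le M/2$. This is trivial if $r=0$.

Otherwise put $b=\max(r,j)$, $\sigma=M-2b\in[0,s]$ and $\kappa_i=\kappa(b,i)$. The Krawtchouk recurrence is
$$(M-i)\kappa_{i+1}=\sigma\kappa_i-i\kappa_{i-1}.$$
Both $\kappa_1=\sigma/M$ and $\kappa_2=(\sigma^2-M)/(M(M-1))$ have magnitude at most $s/M$. When $\sigma=0$, this uses $s\ge2$, which holds by parity. Since $\sigma+i\le M-i$ for $i\le b$, induction gives $|\kappa_i|\le s/M$ for $1\le i\le b$. Take $i=\min(r,j)$.

For part 3, the sequence $a_i=\log(L_i/L_{i+1})=\log\frac{2R-i}{2R-2i}$ is convex with $a_0=0$. So $a_i/i$ is nondecreasing, and hence so is $\log(L_0/L_j)/\binom j2$ for $j\ge2$. Summing gives
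$$\sum_{j<s}\log(L_0/L_j)\le\tfrac s3\log(L_0/L_{s-1}).$$
By AM–GM, $\mu_s^3\ge s^3L_0^2L_{s-1}$. On the other hand, by (4),
$$\frac\rho s=\frac{(2R-2s+2)L_{s-1}}{(2R-s+1)(2R-s)}\le\frac{L_{s-1}}{2R-1}\le2L_0^2L_{s-1}.\qquad\square$$

Suppose $R\ge2$, and put $\eta=1/(N-2)$ and $x_{N+1}=(-1)^Rx_1\cdots x_N$. Identity (2) and Lemma 2 with $s=1$ give the following.

**(F4)** Each of $x_1,\dots,x_{N+1}$ has coefficient $L_0$ in $\mathrm{Maj}$. All other coefficients have magnitude at most $\eta L_0$, and those at level three equal $-\eta L_0$.

Since $x_{N+1}=S(x)$ whenever $S(x)=\pm1$, we have $\mathrm{Maj}=\operatorname{sgn}(x_1+\dots+x_{N+1})$. So any $N$ of these $N+1$ variables form a coordinate system in which $\mathrm{Maj}$ is again majority.

## 3. Majority on flats

**Theorem 3.** If $\operatorname{codim}A\le t$, then $[\mathrm{Maj}|_A]_q\le\lambda_q(R,t+1)$.

The cases $t=0$ and $t\ge R$ are immediate, and $q=\infty$ follows by taking a limit. So let $q$ be finite and $1\le t\le R-1$. By (F3) we may assume $\operatorname{codim}A=t$.

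### 3.1. Codimensions one and two

Write $L=L_0$ and $\omega=(2^t-1)\eta$. The mean of $G_{t+1}$ is $2L$ for $t=1$ and $(3-\eta)L$ for $t=2$. It has $N-t$ further coefficients of magnitude $L_{t+1}=(1-\omega)L$.

Group $x_1,\dots,x_{N+1}$ into classes of variables that agree on $A$ up to sign. Each class has at most $t+1$ members. If $t+1$ variables are equal on $A$, then $A$ is diagonal and equality holds. Assume otherwise. Then (F3) and (F4) give these bounds on the magnitudes of the coefficients of $\mathrm{Maj}|_A$.

- A coefficient belonging to no class is at most $2^t\eta L$.
- A coefficient belonging to a class is at most $(1+\omega)L$, unless $t=2$ and the class is a pair of equal variables. In that case it is at most $(2+2\eta)L$.
- There are at most two such pairs. If there are two, say $x_1=x_2$ and $x_3=x_4$, they define $A$, and both coefficients equal $(2-2\eta)L$.

For $(N,t)=(5,1),(7,1),(7,2)$, all coefficients are therefore at most $\frac12,\frac38,\frac34$ respectively. These are smaller than $\mu_{t+1}^2=\frac9{16},\frac{25}{64},\frac{49}{64}$. So (F1) gives $M_q(\mathrm{Maj}|_A)\le\mu_{t+1}^q$.

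Now let $N\ge9$, so that $\eta\le1/7$. Put
$$X_q=\begin{cases}2(1+\eta)^q,&t=1,\\ \max\{(2+2\eta)^q+(1+3\eta)^q,\ 2\cdot2^q\},&t=2.\end{cases}$$
The classes contribute at most $L^q\bigl(X_q+(N-t)(1+\omega)^q\bigr)$ to the moment. By Parseval, the other coefficients contribute at most $(2^t\eta L)^{q-2}$. It therefore suffices to prove
$$X_q+(N-t)\int_{1-\omega}^{1+\omega}qx^{q-1}\,dx+\frac{(2^t\eta)^{q-2}}{L^2}\le\Bigl(\frac{\mu_{t+1}}L\Bigr)^q.$$
After division by the right side, each term is nonincreasing in even $q\ge4$. For the integral this follows from $1+\omega\le\frac23\mu_{t+1}/L$. So take $q=4$. By (4), $L^{-2}\le2(1+\eta)/\eta$, and the left side is at most
$$2(1+\eta)^4+8(1+\eta)(1+\eta^2)+8\eta(1+\eta)<14.1<2^4\qquad(t=1),$$
$$32+24(1+9\eta^2)+32\eta(1+\eta)<65.7<(20/7)^4\qquad(t=2).$$

### 3.2. Codimension at least three

Put $s=t+1\ge4$, $p=N-s$, $G=G_s$, $\mu=\mu_s$ and $L=L_s$. Recall that
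$$\rho\le L\le\mu/s,\qquad \rho\le2\mu^3/s^2.$$

**Step 1: compression.** We may assume that $A$ is invariant under $x\mapsto-x$. Otherwise, majority has the same $M_q$ on the flat $A\cup(-A)$, because it is odd. We then cut this flat into two parallel invariant halves and apply (F3).

Choose $p+1$ of the coordinates that parametrize $A$. The restriction becomes an odd function $H:\{\pm1\}^{p+1}\to\{\pm1\}$ such that
$$H(x)=\operatorname{sgn}S(x)\quad\text{whenever }|S(x)|>t.\tag{5}$$

We apply the classical monotone compression. Write $H=a+x_ib$, with $a,b$ independent of $x_i$, and replace $H$ by $a+x_i|b|$. This sorts the two values on each edge in direction $i$, and it preserves oddness and (5). By (F2) it does not decrease $M_q(H)=M_q(a)+M_q(b)$. Every nontrivial step increases $\mathbb E[HS]$, so we may assume $H$ is monotone.

Now $\hat H(\emptyset)=0$, and $|\hat H(u)|\le\hat H(\{i\})$ for $i\in u$. Thus $\gamma=[H]_\infty$ is the coefficient of some coordinate, which we call $x_0$.

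The averages of $H$ over the level sets of $S$ are odd and nondecreasing in $S$. So each level set contributes nonnegatively to $\mathbb E[HS]$, and
$$(p+1)\gamma\ge\mathbb E[HS]\ge\mathbb E\bigl[|S|1_{|S|>t}\bigr]=\mathbb E[G_tS]=(p+1)L_t.$$
Hence $\gamma\ge L$.

Put $h(y)=H(1,y)$. Since $H(x_0,y)=x_0h(x_0y)$, we have $M_q(h)=M_q(H)$ and $[h]_\infty=\mathbb Eh=\gamma$. By (5), $h\le G$. Let $\delta=\mu-\gamma\ge0$. If $\delta=0$ then $h=G$. If $\gamma\le\mu^2$ then $M_q(h)\le\mu^q$ by (F1). We may therefore assume
$$\delta>0,\qquad \gamma\ge\max(L,\mu^2).$$

**Step 2: reduction to fourth moments.** Write $g_u=\hat G(u)$ and $z_u=\hat h(u)-g_u$. Since $G-h$ takes values in $\{0,2\}$, we have $|z_u|\le\delta$ and $\sum z_u^2=2\delta$. For $u\ne\emptyset$,
$$|g_u|\le\mu/4,\qquad |\hat h(u)|\le\min(\gamma,L+\delta)\le(\mu+L)/2\le5\mu/8.$$
Consider the Taylor remainder
$$r_q=(g+z)^q-g^q-qg^{q-1}z=q(q-1)z^2\int_0^1(1-\tau)(g+\tau z)^{q-2}\,d\tau.$$
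Since $q(q-1)(5/8)^{q-4}\le12$ for even $q\ge4$, we get $r_q\le\mu^{q-4}r_4$ at each $u\ne\emptyset$. Also $\gamma^q-\mu^q\le\mu^{q-4}(\gamma^4-\mu^4)$. Put $w_u=\frac q4(g_u/\mu)^{q-4}\in[0,1]$. Summing over $u$ gives
$$\mu^{4-q}\bigl(M_q(h)-M_q(G)\bigr)\le M_4(h)-M_4(G)-4\sum_{u\ne\emptyset}(1-w_u)g_u^3z_u.\tag{6}$$

**Step 3: even and odd parts.** The even and odd parts of $G$ are $B=1_{|S|<s}$ and $O=\operatorname{sgn}(S)1_{|S|>s}$. Write the even and odd parts of $h$ as $\phi$ and $O+\epsilon$.

By monotonicity, $\phi(y)=\frac12(H(1,y)-H(-1,y))$ takes values in $\{0,1\}$. By (5), both $\phi$ and $\epsilon$ vanish where $B=0$. Hence
$$\theta:=|\epsilon|=B-\phi,\qquad \mathbb E\phi=\gamma,\qquad \mathbb E\theta=\mathbb E\epsilon^2=\delta.$$
By (F2), $M_4(\epsilon)\le M_4(\theta)$ and
$$M_4(B)-M_4(\phi)-M_4(\theta)=3\sum\hat\phi\hat\theta\hat B^2+\sum\hat\phi^3\hat\theta+\sum\hat\phi\hat\theta^3\ge3\sum\hat\phi\hat\theta\hat B^2.$$
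For $|u|$ odd we have $z_u=\hat\epsilon(u)$ and
$$(g_u+z_u)^4-g_u^4-z_u^4=4g_u^3z_u+z_u^2\bigl(2g_u^2+4g_u\hat h(u)\bigr)\le4g_u^3z_u+6\gamma|g_u|z_u^2.$$
Moments add over even and odd parts. So the right side of (6) is at most $-3\Sigma_1+6\gamma\Sigma_2+4\Sigma_3$, where
$$\Sigma_1=\sum_u\hat\phi\hat\theta\hat B^2,\qquad \Sigma_2=\sum_{|u|\text{ odd}}|g_u|z_u^2,$$
$$\Sigma_3=\sum_{|u|\text{ odd}}w_ug_u^3z_u-\sum_{|u|\text{ even},\,u\ne\emptyset}(1-w_u)g_u^3z_u.$$

**Step 4: the three sums.** Put $Z=\gamma\delta\mu^2$. Let $\iota=1$ if $s$ is odd (so $p$ is even), and $\iota=0$ otherwise. Call the levels $2,\dots,p-1$ the *tail*.

*The sum $\Sigma_1$.* The empty set contributes $Z$, and the full set contributes at least $-\iota\gamma\delta L^2$. By Lemma 2 and Cauchy–Schwarz, the tail contributes in magnitude at most
$$\delta\rho\sqrt\gamma\sqrt{\mu(1-\mu)}\le\frac{Z\rho}{2\mu^3}\le\frac Z{s^2}.$$
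Thus
$$\Sigma_1/Z\ge1-(1+\iota)/s^2.\tag{7}$$

*The sum $\Sigma_2$.* The odd characters outside the tail are $\xi_i=y_i$ for $i\le p$, together with $\xi_{p+1}=(-1)^Ry_1\cdots y_p$ when $p$ is odd. Each has coefficient $L$ in $G$.

By Lemma 2, the Gram matrix of the functions $B\xi_i$ has diagonal entries $\mu$ and off-diagonal entries $-\rho$. Its largest eigenvalue is $\mu+\rho$, so $\sum_i(\mathbb E\epsilon\xi_i)^2\le(\mu+\rho)\delta$. Therefore
$$\Sigma_2\le\rho\delta+(L-\rho)(\mu+\rho)\delta\le\delta\bigl(L\mu+\rho(1-\tfrac34\mu)\bigr).$$
Since $\mu(1-\frac34\mu)\le\frac13$, we obtain
$$6\gamma\Sigma_2/Z\le6/s+4/s^2.\tag{8}$$

*The sum $\Sigma_3$.* Wherever $B=1$, we have $|\sum_i\xi_i|\le s-1$. For even $p$ this is clear. For odd $p$ it holds because $\xi_{p+1}=\mp1$ when $S=\pm(s-1)$.

The weights $w_u$ agree on all the $\xi_i$, so these characters contribute at most $L^3|\mathbb E[\epsilon\sum_i\xi_i]|\le(s-1)L^3\delta$. Consequently $\Sigma_3\le\iota L^3\delta+Y$, where
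$$Y=(s-1)L^3\delta+\sum_{\rm tail}|g_u|^3|z_u|\le(s-1)L^3\delta+\min\bigl(\rho\delta,\ \rho^2\sqrt{2\delta}\bigr).$$
If $\gamma\ge3\mu/4$, the first term of the minimum gives
$$\frac{4Y}Z\le\frac{16}{3s^2}+\frac{32}{3s^2}\le\frac4s.$$
Otherwise $\delta>\mu/4$. The second term, together with $\gamma\ge\max(L,\mu^2)$, then gives
$$\frac{4Y}Z\le\frac{4(s-1)}{s^2}+\frac{16\sqrt8}{s^4}\le\frac4s.$$
In both cases
$$4\Sigma_3/Z\le4/s+4\iota/s^2.\tag{9}$$

By (7)–(9), the right side of (6) is at most
$$Z\Bigl(-3+\frac{10}s+\frac{7(1+\iota)}{s^2}\Bigr).$$
The bracket equals $-1/16$ for $s=4$ and is at most $-11/25$ for $s\ge5$. This proves Theorem 3. $\square$

## 4. Restrictions of direct sums

This section uses additive notation. Let $F_i$ be arbitrary $\pm1$-valued functions on $\mathbb F_2$-spaces $X_i$. The first lemma is a variant of the pivot argument of [1].

**Lemma 4.** For $t\ge1$,
$$\Lambda_q(F_1\otimes F_2,t)\le\max\bigl\{[F_1]_q\Lambda_q(F_2,t),\ \Lambda_q(F_2,t-1)\bigr\}.$$

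*Proof.* Let $A$ have codimension at most $t$ and direction space $V$. If $X_1\subseteq V$, then $A=X_1\times A_2$ and the first bound applies.

Otherwise choose $v\in X_1\setminus V$. The nonempty sets $A\cap(\{x,x+v\}\times X_2)$ are parallel flats that partition $A$. Each projects bijectively onto a flat of codimension at most $t-1$ in $X_2$. On each of them $F_1$ is a signed character, since every $\pm1$-valued function on two points is one. Apply (F3). $\square$

Let $A$ be a flat of codimension $a$, and let $W$ be a subspace of codimension $c$ in its direction space. The restriction of $F\otimes F$ to
$$\{(x,x')\in A^2:\ x+x'\in W\}$$
is a *double of $F$ of type $(a,c)$*. Its codimension is $2a+c$.

The next proposition was suggested by the theorem of Bravyi et al. [4] that stabilizer-aligned quantum states are closed under tensor products. The proof does not use their result.

**Proposition 5.** Let $A\subseteq X_1\oplus\dots\oplus X_m$ have codimension $t$. There are doubles $D_i$ of $F_i$, with codimensions summing to $2t$, such that
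$$\bigl[(F_1\otimes\dots\otimes F_m)|_A\bigr]_q^2\le\prod_i[D_i]_q.$$

*Proof.* For a real function $\Phi$ and subspaces $W\le V$ of its domain, define
$$Q(\Phi;V,W)=\max_{a,\chi}\ \mathbb E_{x\in a+V}\bigl(\mathbb E_{w\in W}\Phi(x+w)\chi(w)\bigr)^2,$$
where $a$ ranges over points and $\chi$ over characters.

*Two factors.* Given $W\le V\le X_1\oplus X_2$, with projections $\pi_i$, put $P=V\cap X_1$, $Y=\pi_1W$ and
$$V_1=P+Y,\qquad W_1=P\cap Y,\qquad V_2=\pi_2V,\qquad W_2=W\cap X_2.\tag{10}$$
The dimensions of these four spaces sum to $\dim V+\dim W$. We claim that
$$Q(\Phi_1\otimes\Phi_2;V,W)\le Q(\Phi_1;V_1,W_1)\,Q(\Phi_2;V_2,W_2).\tag{11}$$
After translating the $\Phi_i$ and multiplying them by characters, we may assume that $a=0$ and $\chi=1$ attain the left side. For $(x_1,x_2)\in V$ and $y\in Y$, put
$$b_{x_2}(y)=\mathbb E\bigl[\Phi_2(x_2+w_2)\mid w\in W,\ w_1=y\bigr].$$
This is the average of $\Phi_2$ over a coset of $W_2$. For fixed $y$ and uniform $x\in V$, that coset is uniform in $V_2/W_2$. Hence $\mathbb E_x\mathbb E_y\,b_{x_2}(y)^2\le Q(\Phi_2;V_2,W_2)$.

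Adding a uniform element of $P$ to $x$ shows that the left side of (11) equals $\mathbb E_x\|T_{x_1}b_{x_2}\|_2^2$. Here $T_{x_1}:L^2(Y)\to L^2(P)$ is defined, with uniform probability measures, by
$$(T_{x_1}b)(v)=\mathbb E_{y\in Y}\Phi_1(x_1+v+y)\,b(y).$$
This operator commutes with translations by $W_1$. It is therefore block diagonal for the orthogonal decompositions of both spaces by characters $\chi$ of $W_1$. On the block of $\chi$, its kernel may be replaced by
$$\mathbb E_{w\in W_1}\Phi_1(x_1+v+y+w)\chi(w).$$
Since $v+y$ is uniform in $V_1$, this kernel has mean square at most $Q(\Phi_1;V_1,W_1)$. By Cauchy–Schwarz, $\|T_{x_1}\|^2$ has the same bound. This proves (11).

*Moments.* Let $A=a+V$. Starting from $W=V$ and iterating (10), we obtain pairs $W_i\le V_i\le X_i$ with
$$\sum_i(\operatorname{codim}V_i+\operatorname{codim}W_i)=2t.$$
Let $q$ be finite. For a space $U$, let $U^{[q]}\cong U^{q-1}$ be the space of $q$-tuples in $U$ with sum zero. This operation commutes with the sums, intersections and projections in (10).

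Define $\Phi_i(x^1,\dots,x^q)=\prod_jF_i(x^j)$ on $X_i^{[q]}$. Since $q$ is even, the tuple $(a,\dots,a)$ has sum zero. By (F2), $M_q((\bigotimes F_i)|_A)$ is the mean of $\bigotimes\Phi_i$ over $(a,\dots,a)+V^{[q]}$. So (11) gives
$$M_q\Bigl(\bigl(\textstyle\bigotimes F_i\bigr)\big|_A\Bigr)^2\le\prod_iQ\bigl(\Phi_i;V_i^{[q]},W_i^{[q]}\bigr).$$
Expanding the square, the $i$th factor has the form $\mathbb E\prod_jH_j(v^j,w^j)$, averaged over $(V_i\times W_i)^{[q]}$, where
$$H_j(v,w)=F_i(a^j+v)\,F_i(a^j+v+w)\,\chi_j(w).$$
By (F2) and Hölder's inequality, this is at most $\max_jM_q(H_j)$. Each $H_j$ is equivalent to a double of $F_i$ of codimension $\operatorname{codim}V_i+\operatorname{codim}W_i$. This proves the proposition for finite $q$. There are finitely many doubles, so $q=\infty$ follows by a limit. $\square$

Call a threshold function with parameters $(R,s)$, in its $\pm1$-valued form, *$q$-good* if every double $D$ of codimension $j$ satisfies
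$$[D]_q\le\lambda_q(R,s+\lfloor j/2\rfloor)\,\lambda_q(R,s+\lceil j/2\rceil).$$

**Corollary 6.** If all summands are $q$-good, the left side of (1) is at most the right side.

*Proof.* The codimensions $j_i$ in Proposition 5 have even sum, so an even number of them are odd. Round half of the corresponding numbers $j_i/2$ up and the other half down. Then make the opposite choice. This gives two admissible tuples $(t_i)$, and $\prod_i[D_i]_q$ is at most the product of their two values in (1). $\square$

## 5. Doubles of majority

Let $D$ be a double of $\mathrm{Maj}$ of type $(a,c)$, defined by $A$ and $W$. Put
$$\alpha=a+1+\lfloor c/2\rfloor,\qquad \beta=a+1+\lceil c/2\rceil,\qquad \Pi=\mu_\alpha\mu_\beta.$$

**Lemma 7.** If $c\ge1$ and $\alpha\le R$, then $[D]_\infty\le\Pi-L_\alpha(\mu_\alpha-L_\alpha)$.

*Proof.* Put $e=c+1$ and $p=N-a-e$. Then $p\ge1$, because $a+e\le2\alpha$. Let $S_j$ denote a sum of $j$ independent uniform signs, and define
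$$\psi_p(x)=\mathbb E\operatorname{sgn}(x+S_p),\qquad \Theta_p(b,e)=\mathbb E\,\psi_p(b+|S_e|)^2.$$

*Step 1: $[D]_\infty\le\Theta_p(a,e)$.* The two points of the double are independent given their common coset of $W$. So by Cauchy–Schwarz there is a character $\chi$ with
$$[D]_\infty\le\mathbb E_{x\in A}\bigl(\mathbb E[\mathrm{Maj}\cdot\chi\mid x+W]\bigr)^2.$$
Choose a subspace $W'$ of index two in $W$ on which $\chi$ is trivial. By Jensen's inequality, $[D]_\infty\le\mathbb Eg^2$, where $g$ is the average of $\mathrm{Maj}$ over a uniformly random coset of $W'$ in $A$.

Choose a set $I$ of $p$ coordinates that parametrizes $W'$. Extend it by a set $J$ of $e$ coordinates so that $I\cup J$ parametrizes $A$. Put $y=x_I$, and label the cosets of $W'$ by $z\in\{\pm1\}^e$. Then $(y,z)$ parametrizes $A$, and for each $y$ the map $z\mapsto x_J$ is a bijection.

The remaining $a$ coordinates have sum in $[-a,a]$. Splitting $g=g^+-g^-$ into positive and negative parts gives
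$$\mathbb Eg^2=\mathbb E[g\cdot\mathrm{Maj}]\le\mathbb E\bigl[g^+(z)\operatorname{sgn}(a+S(y)+S(x_J))+g^-(z)\operatorname{sgn}(a-S(y)-S(x_J))\bigr].$$
Let $g_*$ be a rearrangement of $g$ whose values are ordered in the same way as $S(z)$. For each fixed $y$, apply the rearrangement inequality to both terms, and then average over $y$. This yields
$$\mathbb Eg^2\le\mathbb E\bigl[g_*^+(z)\psi_p(a+S(z))+g_*^-(z)\psi_p(a-S(z))\bigr]\le(\mathbb Eg^2)^{1/2}\,\Theta_p(a,e)^{1/2}.$$

*Step 2: a trading inequality.* We claim that
$$\Theta_p(b,e+2)\le\Theta_{p+1}(b+1,e)\qquad(b\ge0,\ e\ge1).\tag{12}$$
First let $e$ be odd, and allow $b\ge-1$. Condition on $|S_e|=x\ge1$. Then $|S_{e+2}|$ equals $x+2$ with probability $1/4$, and otherwise lies in $[1,x]$. Put $v_0=\psi_p(b+x)$ and $v_1=\psi_p(b+x+2)$. Since $\psi_p$ is nonnegative and nondecreasing on $[0,\infty)$, the conditional contribution to the left side is at most
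$$\tfrac14(3v_0^2+v_1^2)\le\tfrac14(v_0+v_1)^2=\psi_{p+1}(b+1+x)^2.$$
For even $e\ge2$, the claim follows from the odd case and the identity
$$\Theta_p(b,e)=\tfrac12\bigl(\Theta_p(b-1,e-1)+\Theta_p(b+1,e-1)\bigr).$$

*Step 3: evaluation.* Put $p'=N-\alpha-1$, so that $\psi_{p'}(\alpha\pm1)=\mu_\alpha\pm L_\alpha$. Iterating (12) bounds $\Theta_p(a,e)$ by
$$\Theta_{p'}(\alpha-1,2)=\mu_\alpha^2+L_\alpha^2\qquad(c\text{ odd}),$$
$$\Theta_{p'}(\alpha-2,3)=\mu_\alpha^2-\mu_\alpha L_\alpha+L_\alpha^2\qquad(c\text{ even}).$$
In both cases this equals $\Pi-L_\alpha(\mu_\alpha-L_\alpha)$. $\square$

**Proposition 8.** Let $R\ge2$. Then $\mathrm{Maj}$ is $q$-good for $q=\infty$ and for every even $q\ge8+5\log_2R$.

*Proof.* We must show $[D]_q\le\lambda_q(R,\alpha)\lambda_q(R,\beta)$. This is trivial if $\alpha>R$, and it follows from Theorem 3 if $c=0$. So assume $c\ge1$ and $\alpha\le R$. Lemma 7 settles $q=\infty$.

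For finite $q$, the hypothesis and $(4/3)^5>4$ give
$$(3/4)^{q-3}\le1/(4R^2).\tag{13}$$

*Case $\alpha\ge2$.* Let $B_1\ge B_2$ be the two largest magnitudes of coefficients of $D$. Apply (F3), and then Corollary 6 with $q=\infty$ to $\mathrm{Maj}\otimes\mathrm{Maj}$ in codimension $2a+c+1$. By concavity of $(\mu_s)$, the balanced allocation is optimal, so
$$B_1+B_2\le\mu_{\alpha+1}\mu_\beta=\Pi+L_\alpha\mu_\beta.$$
Put $x=\Pi-B_1$. Since $\mu_\alpha\ge2L_\alpha$ and $\mu_\beta\le\mu_\alpha+L_\alpha$, Lemma 7 gives $x\ge L_\alpha\mu_\beta/3$. It follows that
$$B_2\le4x,\qquad B_2\le\tfrac12(\Pi+L_\alpha\mu_\beta)\le\tfrac34\Pi.$$
Also $\Pi\ge4L_0^2\ge1/R$. By Parseval and (13),
$$M_q(D)\le B_1^q+B_2^{q-2}\le\Pi^{q-1}(\Pi-x)+4x\bigl(\tfrac34\Pi\bigr)^{q-3}\le\Pi^q.$$
This suffices, since $\lambda_q(R,s)\ge\mu_s$.

*Case $\alpha=1$.* Here $(a,c)=(0,1)$ and $\Pi=2L_0^2\ge1/(2R)$. Write $F=\mathrm{Maj}$. For some $\xi\ne0$, the coefficients of $D$ are
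$$\hat F(u)\hat F(v)+\hat F(u+\xi)\hat F(v+\xi),$$
indexed by $(u,v)$ modulo $(\xi,\xi)$.

Any four of the $N+1$ large frequencies in (F4) are linearly independent, so at most one pair of them has sum $\xi$. Thus all coefficients of $D$ have magnitude at most $\Pi$, and all but two have magnitude at most $(1+\eta)L_0^2\le\frac23\Pi$. By Parseval and (13),
$$M_q(D)\le2\Pi^q+\bigl(\tfrac23\Pi\bigr)^{q-2}\le3\Pi^q\le(N+1)L_0^q\mu_2^q\le\lambda_q(R,1)^q\lambda_q(R,2)^q.\qquad\square$$

## 6. Proof of Theorem 1

Let $T_{d,n}$ have parameters $(R,s)$, and put $F=(-1)^{T_{d,n}}=\operatorname{sgn}(2d-n-1+S)$. If $2d=n+1$, then $F=\mathrm{Maj}$ and $s=1$. Otherwise $F$ equals $G_{R,s}$, possibly after negating the output and all inputs.

**Lower bound.** We may assume $t_i\le R_i+1-s_i$, since the factor already equals $1$ at that value. In the $i$th block, written over $\mathbb F_2$, impose these $t_i$ equations:

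- if $2d_i>n_i+1$, set $t_i$ variables to $0$;
- if $2d_i<n_i+1$, set $t_i$ variables to $1$;
- if $2d_i=n_i+1$, set $t_i+1$ variables equal to one another.

The restricted block has norm $\lambda_q(R_i,s_i+t_i)$, by (2) in the last case. By (F1), the right side of (1) is attained.

**Upper bound.** By (2), after adjoining one free variable if necessary, $F$ is equivalent to majority on a flat of codimension $s-1$. This has two consequences.

- A restriction of $F$ of codimension $a$ has the same norms as a restriction of majority of codimension $a+s-1$.
- A double of $F$ of type $(a,c)$ has the same norms as a double of majority of type $(a+s-1,c)$. Here the direction of the extra variable is included in $W$.

Theorem 3 therefore gives $\Lambda_q(F,t)\le\lambda_q(R,s+t)$ for every $q$. A non-simple threshold function has $R\ge2$, so Proposition 8 shows that it is $q$-good in cases (a) and (c).

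This proves the upper bound in (1) for the sum of the non-simple summands: directly in case (b), and by Corollary 6 in cases (a) and (c).

Finally, a simple summand has norm $\lambda_q(R,s)$ and satisfies $\lambda_q(R,s+1)=1$. Adjoining it preserves the upper bound in (1), by Lemma 4 for $t\ge1$ and by (F1) for $t=0$. Adjoining the simple summands one at a time completes the proof. $\square$
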